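\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newcommand{\bg}{\bar g}
\newcommand{\F}{\mathcal F}
\newcommand{\Lie}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title[The de Sitter Brown--York mass]{The optimal radius for the local positivity of the de Sitter Brown--York mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the total boundary mean curvature of metrics on a geodesic ball of radius $r<\pi/2$ in $\mathbb S^n$ which have scalar curvature at least $n(n-1)$ and induce the standard boundary metric. We show that the round metric is a local maximizer in the $C^{1,\alpha}$-topology if and only if $\tan^2r<n-2$. In dimension three, the threshold is $\pi/4$. This solves the perturbative case of the problem of the optimal radius raised by Mondal and Yau. We also construct mean convex vacuum fill-ins with negative mass whenever $\tan^2r>\frac23(n-2)$, which bounds the optimal radius for arbitrary fill-ins from above.
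\end{abstract}
\maketitle

\section{Introduction}
Let $n\geq3$ and let $(D,\bg)$ be a closed geodesic ball of radius $r\in(0,\pi/2)$ in the unit sphere $\mathbb S^n$. Its boundary $\Sigma$ carries a round metric $\gamma$ and has mean curvature $\bar H=(n-1)\cot r$ with respect to the outward normal $\nu$. We call a smooth, compact and connected Riemannian manifold $(M,g)$ a \emph{fill-in} if its boundary is $(\Sigma,\gamma)$ and its scalar curvature satisfies $R_g\geq n(n-1)$. Fill-ins are bounded regions of time-symmetric initial data sets with positive cosmological constant which obey the dominant energy condition. Their Brown--York mass relative to de Sitter space is, up to a positive factor,
$$
m(g):=\int_\Sigma(\bar H-H_g)\,d\sigma,
$$
compare \cite{CWY}.

If the cosmological constant vanishes, Shi and Tam \cite{ST} proved that the corresponding mass is non-negative for mean convex boundaries. In the spherical case, the size of the ball matters. Brendle, Marques and Neves \cite{BMN} disproved Min-Oo's conjecture on the hemisphere, and rescaling their examples gives fill-ins with $H_g>\bar H$ for $r$ close to $\pi/2$. On the other hand, Brendle and Marques \cite{BM} showed that a fill-in which is $C^2$-close to $\bg$ and satisfies $H_g\geq\bar H$ is round, provided $\cos r\geq2/\sqrt{n+3}$. Their range was enlarged by Cox, Miao and Tam \cite{CMT}. Recently, Gong and Wei as well as Tan and Zhang obtained this local rigidity for every $r<\pi/2$, while Zhang and Zhao removed the closeness assumption for very small $r$. We refer to \cite[Section 1]{MY} for these developments. All of them concern a pointwise bound for $H_g$. For the mass itself, Mondal and Yau proved the following, see \cite[Theorem 1.2]{MY}.

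\begin{thm}[Mondal--Yau]\label{MY thm}
Let $r\leq1/\sqrt{200n}$. Every spin fill-in with $H_g>0$ satisfies $m(g)\geq0$, with equality only for $(D,\bg)$.
\end{thm}

For large $n$, they reach $r\leq\arccos(1-3/(4n))$. They leave the optimal radius open and point out that solving the pointwise problem would not determine it. Our main result finds the optimal radius among metrics close to $\bg$. It differs from the value $\pi/2$ of the pointwise problem.

\begin{thm}\label{main}
Let $n\geq3$, $0<r<\pi/2$ and $0<\alpha<1$.
\begin{itemize}
\item[(i)] If $\tan^2r<n-2$, there is $\epsilon>0$ such that every fill-in $(D,g)$ with $\|g-\bg\|_{C^{1,\alpha}}<\epsilon$ satisfies $m(g)\geq0$. Equality holds if and only if $g$ is the pull-back of $\bg$ by a diffeomorphism of $D$ fixing $\Sigma$ pointwise.
\item[(ii)] If $\tan^2r\geq n-2$, there are fill-ins $(D,g_j)$ with $R_{g_j}=n(n-1)$ and $m(g_j)<0$ such that $g_j\to\bg$ in $C^{1,\alpha}$. If $\tan^2r>n-2$, they can be chosen to converge smoothly.
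\end{itemize}
\end{thm}

Thus, in dimension three, arbitrarily small vacuum perturbations of de Sitter space give a round sphere negative quasi-local mass as soon as $r>\pi/4$. One might expect the same threshold for arbitrary mean convex fill-ins. This is not the case.

\begin{thm}\label{global}
Let $\tan^2r>\frac23(n-2)$. Then there are fill-ins $(D,g_j)$ with $R_{g_j}=n(n-1)$, $H_{g_j}>0$ and $m(g_j)<0$ such that $g_j\to\bg$ uniformly.
\end{thm}

\begin{coro}\label{radius}
The conclusion of Theorem \ref{MY thm} fails for every $r>\arctan\sqrt{2(n-2)/3}$. For $n=3$, this radius is smaller than $39.3^\circ$.
\end{coro}

We do not prove positivity for fill-ins far from $\bg$. The optimal radius in Theorem \ref{MY thm} itself therefore remains undetermined, and we do not know whether Corollary \ref{radius} is sharp.

Let us explain the argument. Up to a bulk term with a sign, the mass is given by the Einstein--Hilbert action weighted with the static potential. We compute the second variation of this action in a linearized version of Bartnik's quasi-spherical gauge \cite{Bar}. It turns out to be a sum of squares and a boundary term whose sign is that of
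\begin{align}\label{q}
q:=(n-2)\cot r-\tan r .
\end{align}
This quadratic form is not coercive in $H^1$ modulo diffeomorphisms of $D$, which reflects the lack of ellipticity of Dirichlet data for the Einstein equations \cite{And}. The slice used in \cite{BM}, following Fischer and Marsden \cite{FM}, therefore does not control the error terms. Instead, we let the boundary move inside $\mathbb S^n$ and measure its displacement $\xi$ in a separate norm. For displacements at a small scale, the cubic term $\int_\Sigma\Delta\xi|\nabla\xi|^2$ is as large as the quadratic one. The same term is responsible for the failure of the Minkowski inequality near the sphere found by Chodosh, Eichmair and Koerber \cite{CEK}. Here, it leads to Theorem \ref{global}.

Section \ref{action} contains the expansion of the action. The second variation is analysed in Section \ref{second}, and the examples are constructed in Section \ref{examples}. In Section \ref{local}, we fix the gauge and prove the main results.

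\section{The action functional}\label{action}
Throughout, $k:=n-1$, $a:=\sin r$, $c:=\cos r$ and $\kappa:=\cot r$. We denote by $\rho$ the distance to the centre $o$ of $D$ and put $s:=\sin\rho$ and $V:=\cos\rho$. The restriction of a symmetric two-tensor $h$ to $T\Sigma$ is $h^T$. Unless stated otherwise, operators and norms refer to $\bg$ on $D$ and to $\gamma$ on $\Sigma$. We abbreviate $\|\cdot\|:=\|\cdot\|_{H^1(D)}$.

\subsection{The first order form of the action}
For a metric $g$ and a function $f$ on $D$, let
$$
\F(g,f):=\int_Df(R_g-nk)\,dv_g+2\int_\Sigma fH_g\,d\sigma_g .
$$
If $g^T=\gamma$ and $f=c$ on $\Sigma$, then
\begin{align}\label{mass}
2c\,m(g)=\int_Df(R_g-nk)\,dv_g-\big(\F(g,f)-\F(\bg,V)\big).
\end{align}
We write $\F'$ and $\F''$ for the derivatives with respect to $g$. The standard first variation formula reads
\begin{equation}\label{first}
\begin{aligned}
\F'(g,f)h=&\int_D\big\langle\nabla^2f-(\Delta f)g-f\operatorname{Ric}+\tfrac12f(R-nk)g,h\big\rangle\\
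&+\int_\Sigma\big\langle(fH+\partial_\nu f)g^T-fA,h^T\big\rangle,
\end{aligned}
\end{equation}
where everything is computed with respect to $g$ and $A$ is the second fundamental form. Since $\nabla^2V=-V\bg$, the first integrand vanishes at $(\bg,V)$. In particular, $\bg$ is critical for $\F(\cdot,V)$ among metrics with $g^T=\gamma$.

Let $\Gamma$ be the difference of the Levi-Civita connections of $g$ and $\bg$, and let $W^l:=g^{ij}\Gamma^l_{ij}-g^{lj}\Gamma^i_{ij}$. Then
$$
R_g=\dv_gW+g^{ij}(\Gamma^l_{im}\Gamma^m_{jl}-\Gamma^l_{ij}\Gamma^m_{lm})+k\tr_g\bg .
$$
The expression $g(W,\nu_g)+2H_g$ contains no transversal derivatives of $g$. Indeed, in boundary coordinates which are orthonormal for $g$ at a given point, its first order part is $-\sum_{i<n}\partial_ig_{in}$. An integration by parts therefore gives
\begin{equation}\label{form}
\begin{aligned}
\F(g,f)=&\int_D\big(f\,a_2(\nabla g,\nabla g)+a_1(\nabla f,\nabla g)+f\,a_0\big)\\
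&+\int_\Sigma f\big(b_1(\nabla^Tg)+b_0\big).
\end{aligned}
\end{equation}
Here, $\nabla^T$ denotes tangential derivatives, and the multilinear forms $a_i,b_i$ depend smoothly on the base point and on the value of $g$. We use (\ref{form}) to extend $\F$ to metrics of class $C^1$ and to $f\in H^1(D)$.

\begin{lem}\label{bounds}
Let $g$ be $C^0$-close to $\bg$ with $\|g\|_{C^1}\leq\Lambda$. With constants depending on $n$, $r$ and $\Lambda$, we have
\begin{align*}
|\F'(g,f)h|&\leq C\|f\|\|h\|,\\
|\F'(g,f)h-\F'(\bg,f)h|&\leq C\|g-\bg\|_{C^1}\|f\|\|h\|,\\
|\F''(g,f)(h,h)|&\leq C\|f\|_{C^1}\|h\|^2,\\
|\F''(g,f)(h,h)-\F''(\bg,V)(h,h)|&\leq C(\|g-\bg\|_{C^1}+\|f-V\|_{C^1})\|h\|^2 .
\end{align*}
\end{lem}
\begin{proof}
We differentiate (\ref{form}). The interior terms are estimated by the Cauchy--Schwarz inequality. For the boundary terms, we use the trace theorem and $|\int_\Sigma u\langle Z,\nabla v\rangle|\leq C\|Z\|_{C^1}\|u\|_{H^{1/2}(\Sigma)}\|v\|_{H^{1/2}(\Sigma)}$ for vector fields $Z$ on $\Sigma$.
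\end{proof}

Hence, the forms
$$
Q(h):=-\tfrac12\F''(\bg,V)(h,h),\qquad L(f,h):=\F'(\bg,f)h
$$
are bounded on $H^1$. We call a symmetric two-tensor $p\in H^1(D)$ \emph{admissible} if $p^T=0$ and $L(f,p)=0$ for all $f\in H^1_0(D)$. The second condition says that the linearized scalar curvature of $p$ vanishes.

\subsection{Moving the boundary}
Let $X$ be a $C^2$ vector field on $D$ which is small in $C^1$ and satisfies $X=\xi\nu$ on $\Sigma$. The map $F_X(x):=\exp_xX(x)$ embeds $D$ in $\mathbb S^n$ and takes $\Sigma$ to the graph $\{\rho=r+\xi\}$. We put $g_X:=F_X^*\bg$ and $V_X:=V\circ F_X$. Quantities of the graph, pulled back to $\Sigma$, carry the subscript $\xi$. We define $\Pi_\xi:=(V_XH_\xi+\partial_{\nu_\xi}V)\gamma_\xi-V_XA_\xi$ and
$$
B(\xi):=2c\int_\Sigma H_\xi\,d\sigma_\xi-2c\int_\Sigma\bar H\,d\sigma+\int_\Sigma\langle\Pi_\xi,\gamma-\gamma_\xi\rangle_{\gamma_\xi}\,d\sigma_\xi .
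$$

\begin{lem}\label{B}
If $\|\xi\|_{C^2}\leq\Lambda$ and $\|\xi\|_{C^1}$ is small, then
\begin{align}\label{B1}
B(\xi)=-cq\int_\Sigma|\nabla\xi|^2+\frac c2\int_\Sigma\Delta\xi|\nabla\xi|^2+O\Big(\int_\Sigma\xi^2+|\nabla\xi|^4\Big).
\end{align}
Moreover, there is a constant $b$ such that
\begin{align}\label{B2}
B(\xi)=B_2(\xi)+O\big(\|\xi\|_{C^2}\|\xi\|_{H^1(\Sigma)}^2\big),\qquad B_2(\xi):=\int_\Sigma\big(b\xi^2-cq|\nabla\xi|^2\big).
\end{align}
\end{lem}
\begin{proof}
Let $E:=\int_\Sigma|\nabla\xi|^2$ and $T:=\int_\Sigma\Delta\xi|\nabla\xi|^2$. We write $\approx$ for equality up to the error in (\ref{B1}). Integration by parts gives
$$
\int_\Sigma\nabla^2\xi(\nabla\xi,\nabla\xi)=-\frac T2,\qquad\int_\Sigma\xi\big((\Delta\xi)^2-|\nabla^2\xi|^2\big)\approx-\frac{3T}2 .
$$
For $0\leq t\leq1$, the shape operator of the graph of $t\xi$ is $\kappa I-t\nabla^2\xi+O(|\xi|+|\nabla\xi|^2)$. In $\mathbb S^n$, the first variation of the total mean curvature is the integral of $H^2-|A|^2-k$ against the normal speed. Since $k(k-1)\kappa^2-k=k\kappa q$, we find
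\begin{align*}
\int_\Sigma H_\xi\,d\sigma_\xi-\int_\Sigma\bar H\,d\sigma
&\approx\int_0^1\!\!\int_\Sigma\xi\Big(k\kappa q-2(k-1)\kappa t\Delta\xi+t^2\big((\Delta\xi)^2-|\nabla^2\xi|^2\big)\Big)dt\\
&\approx k\kappa q\int_\Sigma\xi+(k-1)\kappa E-\frac T2 .
\end{align*}
Next, we have
\begin{align*}
\Pi_\xi&=c\big((q-\Delta\xi)\gamma+\nabla^2\xi\big)+O(|\xi|+|\nabla\xi|^2),\\
\gamma-\gamma_\xi&=-2\kappa\xi\gamma-d\xi\otimes d\xi+O(\xi^2).
\end{align*}
It follows that
$$
\int_\Sigma\langle\Pi_\xi,\gamma-\gamma_\xi\rangle_{\gamma_\xi}d\sigma_\xi\approx c\Big(-2k\kappa q\int_\Sigma\xi-qE-2(k-1)\kappa E+\frac{3T}2\Big).
$$
These two expansions give (\ref{B1}).

The integrand of $B$ is affine in $\nabla^2\xi$, with coefficients which are smooth in $(\xi,\nabla\xi)$. Its Taylor remainder of third order is thus bounded as in (\ref{B2}). By rotational invariance, the quadratic part of $B$ is a linear combination of $E$ and $\int_\Sigma\xi^2$. By (\ref{B1}), the linear part vanishes and the coefficient of $E$ is $-cq$.
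\end{proof}

\begin{lem}\label{expansion}
Let $g$ be a $C^1$ metric with $g^T=\gamma$ and let $f\in H^1(D)$ have trace $c$. Put $h:=g-g_X$ and $\psi:=f-V_X$.
\begin{itemize}
\item[(i)] If $\|X\|_{C^2}+\|g\|_{C^1}\leq\Lambda$ and $\|X\|_{C^1}+\|g-\bg\|_{C^0}$ is small, then
$$
\F(g,f)-\F(\bg,V)=B(\xi)+O(\|h\|^2+\|\psi\|^2).
$$
\item[(ii)] If $\epsilon:=\|X\|_{C^2}+\|g-\bg\|_{C^1}$ is small, then
$$
\F(g,f)-\F(\bg,V)=B_2(\xi)-Q(h)+L(\psi,h)+O\big(\epsilon(\|h\|^2+\|\psi\|^2+\|\xi\|^2_{H^1(\Sigma)})\big).
$$
\end{itemize}
\end{lem}
\begin{proof}
Since $\F$ is linear in its second argument,
$$
\F(g,f)=\F(g_X,f)+\big(\F(g,V_X)-\F(g_X,V_X)\big)+\big(\F(g,\psi)-\F(g_X,\psi)\big).
$$
The definition of $\F$ and (\ref{first}) give
$$
\F(g_X,f)=2c\int_\Sigma H_\xi\,d\sigma_\xi,\qquad\F'(g_X,V_X)h=\int_\Sigma\langle\Pi_\xi,\gamma-\gamma_\xi\rangle_{\gamma_\xi}d\sigma_\xi .
$$
This holds for smooth $X$ and then for $X\in C^2$ by approximation. We expand the first bracket to second order in $h$ and the second bracket to first order. Both claims now follow from Lemma \ref{bounds} and (\ref{B2}).
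\end{proof}

\begin{coro}\label{invariance}
Let $p$ be admissible, let $X$ be smooth with $X=\xi\nu$ on $\Sigma$, and let $\psi\in H^1(D)$ have trace $a\xi$. Then $h:=p-\Lie_X\bg$ satisfies
$$
Q(p)=-B_2(\xi)+Q(h)-L(\psi,h).
$$
In particular, $Q(p)=Q(p-\Lie_Y\bg)$ for every vector field $Y\in H^2\cap H^1_0$.
\end{coro}
\begin{proof}
For smooth $p$ with $p^T=0$, we apply Lemma \ref{expansion} (ii) to $\bg+tp$, $tX$ and $f=V$. Comparing the coefficients of $t^2$ gives the identity with $\psi=-X(V)$. By density, it holds for all $p\in H^1$ with $p^T=0$. If $p$ is admissible, then $L(\cdot,h)$ vanishes on $H^1_0$, so only the trace of $\psi$ matters. The last claim follows from the case $\xi=0$ and density.
\end{proof}

\section{The second variation of the mass}\label{second}
The group $O(n)$ acts on $D$ and preserves $Q$ and $L$. We call a tensor \emph{isotypic} if it lies in a single isotypic component of this action. The restrictions of such a tensor to the spheres $\Sigma_\rho$ about $o$ lie, after rescaling, in a fixed finite-dimensional space of smooth tensors. In this section, a prime denotes $\partial_\rho$, and $\bg_\rho$ is the metric of $\Sigma_\rho$.

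\subsection{The quasi-spherical gauge}
Let $p$ be admissible and isotypic. Every symmetric two-tensor on $\Sigma_\rho$ is the sum of a multiple of $\bg_\rho$, a Lie derivative $\Lie_Z\bg_\rho$ and a transverse traceless tensor. The decomposition is unique if $Z$ is orthogonal to the conformal Killing fields. Since $\cot\rho\neq0$, we obtain a vector field $Y(p)=Y^\rho\partial_\rho+Z$ on $D\setminus\{o\}$ such that
\begin{align}\label{gauge}
\tilde p:=p-\Lie_{Y(p)}\bg=2\varphi\,d\rho^2+d\rho\otimes\beta^\flat+\beta^\flat\otimes d\rho+s^2\tau .
\end{align}
Here, $\beta$ is tangent to $\Sigma_\rho$ and $\tau$ is transverse traceless on the unit sphere $\mathbb S^k$. Both $Y(p)$ and $\tau$ vanish on $\Sigma$. Put $\eta:=-k\cot\rho\,\varphi-\dv_{\Sigma_\rho}\beta$. This is the linearized mean curvature of $\Sigma_\rho$.

We expand $\varphi$ and $y:=s^n\eta$ in an orthonormal basis of spherical harmonics of $\mathbb S^k$. The coefficients are denoted by $\varphi_i(\rho)$ and $y_i(\rho)$, the eigenvalues by $\lambda_i$, and we put $\mu_i:=\lambda_i-k$. Finally, let $\beta_0$ be the divergence free part of $\beta$ on each sphere.

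\begin{prop}\label{squares}
Let $p$ be smooth, admissible and isotypic. Then
\begin{align}\label{constraint}
\mu_i\varphi_i=s^{2-n}y_i'\quad\text{for all }i,
\end{align}
and $y_i=0$ whenever $\lambda_i\in\{0,k\}$. With $P:=((k-1)V^2-s^2)s^{-k-1}$, we have
\begin{equation}\label{sos}
\begin{aligned}
Q(p)=&\sum_{\lambda_i>k}\frac1{\mu_i}\bigg(P(r)y_i(r)^2+\frac{k(k-1)}{\lambda_i}\int_0^r\frac V{s^k}\Big[\Big(Vy_i'-\frac{y_i}s\Big)^2+\lambda_i\frac{V^2y_i^2}{s^2}\Big]d\rho\bigg)\\
&+\frac14\int_DV\Big(|\Lie_{\beta_0}\bg_\rho|^2+|\tau'|^2+\frac{|\nabla\tau|^2+2|\tau|^2}{s^2}\Big),
\end{aligned}
\end{equation}
where the norms and angular derivatives of $\tau$ are those of $\mathbb S^k$.
\end{prop}
\begin{proof}
In a polar orthonormal frame, the components of $p$, of $Y(p)/\rho$ and of $\tilde p$ are smooth in $\rho\in[0,r]$. Thus $\tilde p$ is bounded, $\nabla\tilde p=O(\rho^{-1})$ and $y=O(\rho^{n-1})$. As $n\geq3$, we have $Y(p)\in H^2\cap H_0^1$, and Corollary \ref{invariance} gives $Q(p)=Q(\tilde p)$.

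Consider the metrics
$$
g_t=u^2d\rho^2+(\bg_\rho e^{t\tau})(dx+t\beta\,d\rho,dx+t\beta\,d\rho),\qquad u:=1+t\varphi .
$$
They satisfy $g_t^T=\gamma$ and $\partial_tg_t|_{t=0}=\tilde p$. Hence, $-Q(p)$ is the coefficient of $t^2$ in $\F(g_t,V)$. Let $N$, $K$, $H$ and $R_\rho$ be the unit normal, second fundamental form, mean curvature and scalar curvature of $\Sigma_\rho$ with respect to $g_t$. The Gauss and Riccati equations give
\begin{align}
R_{g_t}&=R_\rho-2u^{-1}\Delta_{\Sigma_\rho}u-2N(H)-H^2-|K|^2\label{R1}\\
&=R_\rho+H^2-|K|^2-2\dv_{g_t}(HN-\nabla_NN).\label{R2}
\end{align}
The linearization of (\ref{R1}) vanishes, that is,
$$
-\Delta_{\Sigma_\rho}\varphi-ks^{-2}\varphi-\eta'-n\cot\rho\,\eta=0 .
$$
This is (\ref{constraint}). If $\lambda_i=k$, then $y_i$ is constant and hence zero. If $\lambda_i=0$, then $y_i=-kVs^k\varphi_i$, so $y_i'=y_i/(sV)$ and $y_i$ is a multiple of $\tan\rho$. Since $y=O(\rho^{n-1})$, it vanishes as well.

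By (\ref{R2}) and the divergence theorem,
$$
\F(g_t,V)=\int_0^r\!\!\int_{\Sigma_\rho}\Big(uV(R_\rho-nk+H^2-|K|^2)-2sH\Big)d\sigma\,d\rho .
$$
The inner boundary term is $O(\rho^{n-2})$ and does not contribute. The area element of $\Sigma_\rho$ is independent of $t$. Moreover, $uH=k\cot\rho-t\dv\beta$, and to first order $u$ times the shape operator is $\cot\rho\,I-\frac t2\Lie_\beta\bg_\rho+\frac t2\tau'$. All mixed terms involving $\tau$ integrate to zero because $\tau$ is transverse traceless. The coefficient of $t^2$ in the total scalar curvature of $\mathbb S^k$ along $e^{t\tau}$ is $-\frac14\int(|\nabla\tau|^2+2|\tau|^2)$. Using $R_\rho-nk=k(k-1)\cot^2\rho-2k$ at $t=0$, we obtain
\begin{align*}
-Q(p)=\int_DV\Big(&\big(k(k-1)\cot^2\rho-2k\big)\varphi^2+2\big((k-1)\cot\rho-\tan\rho\big)\varphi\dv\beta\\
&+(\dv\beta)^2-\tfrac14|\Lie_\beta\bg_\rho|^2-\tfrac14|\tau'|^2-\tfrac14s^{-2}(|\nabla\tau|^2+2|\tau|^2)\Big).
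\end{align*}
The field $\beta_0$ decouples from the gradient part of $\beta$. Together with $\tau$, it gives the second line of (\ref{sos}).

It remains to consider a single harmonic, and we drop the index $i$. By Bochner's formula on $\Sigma_\rho$, the term $(\dv\beta)^2-\frac14|\Lie_\beta\bg_\rho|^2$ may be replaced by $(k-1)(\dv\beta)^2/\lambda$. We substitute $\dv\beta=-k\cot\rho\,\varphi-\eta$. The contribution to $Q(p)$ becomes
$$
\int_0^rVs^k\Big(k(k-1)\frac\mu\lambda\cot^2\!\rho\,\varphi^2+2\Big((k-1)\frac\mu\lambda\cot\rho-\tan\rho\Big)\varphi\eta-\frac{k-1}\lambda\eta^2\Big)d\rho .
$$
This is zero for $\lambda=k$. For $\lambda=0$ there is no contribution, since $\varphi=\eta=0$. For $\lambda>k$, we use (\ref{constraint}) and $1/\lambda=1/\mu-k/(\lambda\mu)$ to write the integrand as
$$
\frac{k(k-1)}{\lambda\mu}\Big(\frac{V^3}{s^k}y'^2-\frac{2V^2}{s^{k+1}}yy'\Big)+\frac P\mu(y^2)'-\frac{k-1}\lambda\frac V{s^{k+2}}y^2 .
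$$
We integrate the middle term by parts, noting that $Py^2=O(\rho^{n-2})$ and
$$
P'=-(k-1)\frac V{s^{k+2}}(1+kV^2),\qquad\frac{1+kV^2}\mu-\frac1\lambda=\frac{k(1+\lambda V^2)}{\lambda\mu}.
$$
This gives the first line of (\ref{sos}).
\end{proof}

\subsection{The sign of the second variation}
Observe that $P(r)=cq\,a^{-k}$.

\begin{coro}\label{sign}
\begin{itemize}
\item[(i)] If $q<0$, there is a smooth admissible $p$ with $Q(p)<0$.
\item[(ii)] If $q\geq0$, every admissible and isotypic $p\in H^1(D)$ satisfies $Q(p)\geq0$. If $Q(p)=0$, then $p=\Lie_Y\bg$ on $D\setminus\{o\}$ for some $Y\in L^2(D)\cap H^1_{loc}(D\setminus\{o\})$ which vanishes on $\Sigma$.
\end{itemize}
\end{coro}
\begin{proof}
(i) Choose a smooth function $y(\rho)$ with $y(r)=1$ whose support is so close to $r$ that
$$
P(r)+k(k-1)\int_0^rV^3s^{-k-2}y^2\,d\rho<0 .
$$
Take $y$ as the coefficient of a single harmonic with eigenvalue $\lambda>k$, and define $\varphi$ by (\ref{constraint}). Let $\beta$ be the gradient field with $\dv\beta=-k\cot\rho\,\varphi-\eta$ and put $\tau=0$. The right-hand side of (\ref{gauge}) is then a smooth admissible tensor $p$. By (\ref{sos}), $(\lambda-k)Q(p)$ tends to the negative number above as $\lambda\to\infty$.

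(ii) We approximate $p$ in $H^1$ by smooth tensors $p_j$ of the same isotypic component with $p_j^T=0$. The linearized scalar curvature of $w\bg$ is $-k(\Delta+n)w$. The Dirichlet problem for $\Delta+n$ is uniquely solvable because $r<\pi/2$. After adding $w_j\bg$ with suitable smooth $w_j\to0$ in $H_0^1$, we may therefore assume that $p_j$ is admissible. Then $Q(p)=\lim Q(p_j)\geq0$.

The fields $\varphi$, $\beta$ and $\tau$ in (\ref{gauge}) depend continuously in $L^2(D)$ on $p\in H^1(D)$. Suppose that $Q(p)=0$. Applying (\ref{sos}) to $p_j$ and passing to the limit, we see that $\tau=0$, that $y=0$ and that $\beta_0$ is a Killing field on almost every $\Sigma_\rho$. By (\ref{constraint}), $\varphi$ is a first spherical harmonic on almost every $\Sigma_\rho$. Let
$$
z:=-\int_\rho^r\varphi\,d\rho,\qquad Y_1:=z\,\partial_\rho+\cot\rho\,\nabla^{\mathbb S^k}z .
$$
Subtracting $\Lie_{Y_1}\bg$ from $\tilde p$ preserves the form (\ref{gauge}), leaves $\tau$, $\eta$ and $\beta_0$ unchanged, and removes $\varphi$. As $\eta=0$, the remaining shift is divergence free and thus equal to $\beta_0$. It is removed by $Y_2:=-\int_\rho^r\beta_0\,d\rho$. By Hardy's inequality, $Y_1$ and $Y_2$ belong to $L^2(D)$. Hence, $Y:=Y(p)+Y_1+Y_2$ has the required properties.
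\end{proof}

\begin{rema}
If the linearized mean curvature of $\Sigma$ vanishes, the boundary term in (\ref{sos}) is absent and $Q(p)\geq0$ for every $r<\pi/2$. This is why the threshold $\tan^2r=n-2$ does not appear in the pointwise problem.
\end{rema}

\section{Fill-ins with negative mass}\label{examples}
In this section, we flatten a small piece of $\Sigma$ and then restore the boundary metric and the scalar curvature. We begin with the profile of the deformation.

\begin{lem}\label{profile}
If $\tan^2r>\frac23(n-2)$, there is $\chi\in C_c^\infty(\mathbb R^k)$ with $\max\Delta\chi<k\kappa$ and
$$
T_\chi:=\int_{\mathbb R^k}\Delta\chi|\nabla\chi|^2>\max\{0,2qE_\chi\},\qquad\text{where }E_\chi:=\int_{\mathbb R^k}|\nabla\chi|^2 .
$$
\end{lem}
\begin{proof}
Let $0<\theta<1$, and let $\omega\geq0$ be a smooth non-increasing function on $[0,\infty)$ with compact support and $\omega=1$ on $[0,1]$. Let $\chi$ be the compactly supported radial function with radial derivative $v(t)=\theta\kappa t\,\omega(t)$. Then $\Delta\chi=v'+(k-1)v/t\leq k\theta\kappa$ and
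$$
\frac{T_\chi}{E_\chi}=\frac{2(k-1)}3\,\frac{\int_0^\infty v^3t^{k-2}\,dt}{\int_0^\infty v^2t^{k-1}\,dt}.
$$
This ratio tends to $\frac23(k-1)\kappa$ as $\theta\to1$ and the support of $\omega$ shrinks to $[0,1]$. The hypothesis is equivalent to $q<\frac13(k-1)\kappa$.
\end{proof}

\begin{prop}\label{dent}
Let $\chi\in C_c^\infty(\mathbb R^k)$ and $0<\alpha<1$. For all sufficiently small $\epsilon>0$ and all $\delta\in(0,1]$, there is a smooth metric $g$ on $D$ with $R_g=nk$ and $g^T=\gamma$ such that
\begin{gather*}
\|g-\bg\|_{C^0}=o(1),\qquad\|g-\bg\|_{C^{1,\alpha}}\leq C\delta\epsilon^{-\alpha},\qquad H_g\geq k\kappa-\delta\max\Delta\chi-o(1),\\
2m(g)=\delta^2\epsilon^{k+2}\Big(q\big(E_\chi+o(1)\big)-\frac\delta2\big(T_\chi+o(1)\big)+O(\epsilon)\Big).
\end{gather*}
The error terms refer to $\epsilon\to0$ and are uniform in $\delta$.
\end{prop}
\begin{proof}
In normal coordinates $x$ of $(\Sigma,\gamma)$, let $\xi:=\delta\epsilon^2\chi(x/\epsilon)$. We extend functions and tensors from $\Sigma$ to a collar so that they do not depend on $\rho$. Let $\vartheta$ be a fixed cut-off function of $(r-\rho)/\epsilon$ which equals $1$ near $\Sigma$. We define
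$$
X:=\vartheta\xi\,\partial_\rho,\qquad h_1:=\vartheta(\gamma-\gamma_\xi),\qquad\psi:=\vartheta\big(c-\cos(r+\xi)\big),\qquad g_1:=g_X+h_1 .
$$
Then $g_1^T=\gamma$, and $f:=V_X+\psi$ equals $c$ on $\Sigma$. The quantities $X$, $h_1$ and $\psi$ are supported in a ball of radius $C\epsilon$, and their derivatives of order $j$ are $O(\delta\epsilon^{2-j})$. The derivatives of order $j$ of $g_X-\bg$ are $O(\delta\epsilon^{1-j})$. Since $R_{g_X}=nk$, the function $R_{g_1}-nk$ is $O(\delta)$ and supported in the same ball.

We now solve
\begin{align}\label{conformal}
-\frac{4k}{n-2}\Delta_{g_1}w+R_{g_1}(1+w)=nk(1+w)^{\frac{n+2}{n-2}}\ \text{ in }D,\qquad w=0\ \text{ on }\Sigma .
\end{align}
Fix $\ell>n/(1-\alpha)$. As $\epsilon\to0$, we have $g_1\to\bg$ in $W^{1,\ell}$ and $R_{g_1}\to nk$ in $L^\ell$. The linearization of (\ref{conformal}) at $w=0$ therefore converges in operator norm to the isomorphism
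$$
-\tfrac{4k}{n-2}(\Delta+n):W^{2,\ell}\cap W_0^{1,\ell}\to L^\ell .
$$
The implicit function theorem gives a solution with $\|w\|_{W^{2,\ell}}\leq C\delta\epsilon^{n/\ell}$, which is smooth by elliptic regularity. The first Dirichlet eigenvalue of $D$ exceeds $n$, so testing (\ref{conformal}) with $w$ yields
$$
\|w\|\leq C\|R_{g_1}-nk\|_{L^{2n/(n+2)}}\leq C\delta\epsilon^{\frac{n+2}2}.
$$

Let $g:=(1+w)^{4/(n-2)}g_1$ and $h:=g-g_X$. Then $R_g=nk$ and $g^T=\gamma$. The bounds for $g-\bg$ follow from the embedding $W^{2,\ell}\subset C^{1,\alpha}$. As $\|h\|_{C^1}=o(1)$, we have $H_g=H_\xi+o(1)=k\kappa-\Delta\xi+o(1)$. Finally, $\|h\|^2+\|\psi\|^2\leq C\delta^2\epsilon^{k+3}$. By (\ref{mass}) and Lemma \ref{expansion} (i),
$$
2c\,m(g)=-B(\xi)+O(\delta^2\epsilon^{k+3}).
$$
The error term in (\ref{B1}) is $O(\delta^2\epsilon^{k+4})$, and the expansion of $m(g)$ follows by scaling.
\end{proof}

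\section{Local positivity}\label{local}
\subsection{A gauge with moving boundary}
\begin{lem}\label{slice}
For every metric $g$ sufficiently close to $\bg$ in $C^{1,\alpha}$, there is a vector field $X\in C^{2,\alpha}(D)$, normal to $\Sigma$, such that $\|X\|_{C^{2,\alpha}}\leq C\|g-\bg\|_{C^{1,\alpha}}$ and $h:=g-g_X$ satisfies
\begin{align}\label{slice eq}
\dv h=0\ \text{ in }D,\qquad h(\nu,\nu)=0\ \text{ on }\Sigma .
\end{align}
\end{lem}
\begin{proof}
The map $(X,g)\mapsto(\dv h,h(\nu,\nu))\in C^{0,\alpha}(D)\times C^{1,\alpha}(\Sigma)$ is smooth. Up to sign, its derivative with respect to $X$ at $(0,\bg)$ is $X\mapsto(\dv\Lie_X\bg,(\Lie_X\bg)(\nu,\nu))$. This is the Euler--Lagrange operator, with its natural boundary condition, of $\int_D|\Lie_X\bg|^2$ on fields normal to $\Sigma$.

Every Killing field is the sum of a rotation about $o$ and a field $V\nabla x-x\nabla V$, where $x$ is a linear function vanishing at $o$. Its tangential part along $\Sigma$ is the sum of a divergence free field and the gradient $c\nabla^\Sigma x$, so it vanishes only if the Killing field does. By Korn's inequality, the functional above is coercive. The Lax--Milgram lemma and Schauder theory show that the derivative is an isomorphism, and the implicit function theorem applies.
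\end{proof}

Let $\mathcal H$ be the Hilbert space of triples $(\xi,h,\zeta)\in H^1(\Sigma)\times H^1(D)\times H^1(\Sigma)$ such that $h$ satisfies (\ref{slice eq}) and $h^T\in H^1(\Sigma)$. Its norm includes $\|h^T\|_{H^1(\Sigma)}$. We denote by $\hat\zeta$ the harmonic extension of $\zeta$ and define
$$
\mathcal Q(\xi,h,\zeta):=-B_2(\xi)+Q(h)-L\big(\hat\zeta-\tfrac12V\tr h,h\big).
$$

\begin{lem}\label{compact}
We have
$$
\mathcal Q(\xi,h,\zeta)=cq\int_\Sigma|\nabla\xi|^2+\frac14\int_DV\big(|\nabla h|^2+|\nabla\tr h|^2\big)+\mathcal K(\xi,h,\zeta),
$$
where the quadratic form $\mathcal K$ is weakly sequentially continuous on $\mathcal H$.
\end{lem}
\begin{proof}
By the formula for $R_g$ preceding (\ref{form}), the terms of $Q(h)$ and $L(\psi,h)$ which contain two derivatives are
$$
\int_DV\Big(\tfrac14|\nabla h|^2-\tfrac12\nabla_ih_{jl}\nabla_jh_{il}+\tfrac12\langle\dv h,\nabla\tr h\rangle-\tfrac14|\nabla\tr h|^2\Big)
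$$
and $\int_D\langle\nabla\psi,\nabla\tr h-\dv h\rangle$, respectively. Two integrations by parts replace $\nabla_ih_{jl}\nabla_jh_{il}$ by $|\dv h|^2$. They produce interior terms of lower order and boundary terms of the form $h*h$ and $h*\nabla^Th$. The resulting identity extends to $h\in H^1$ by continuity. Inserting $\dv h=0$ and $\psi=\hat\zeta-\frac12V\tr h$ gives the stated principal part.

The remainder consists of the following terms.
\begin{itemize}
\item Interior terms with at most one derivative and boundary terms without derivatives. They are weakly continuous by Rellich's theorem and the compactness of the trace.
\item The term $\int_D\langle\nabla\hat\zeta,\nabla\tr h\rangle$. It is weakly continuous because $H^1(\Sigma)$ embeds compactly in $H^{1/2}(\Sigma)$.
\item Boundary terms $\psi*\nabla^Th$. On $\Sigma$, we have $\psi=\zeta-\frac c2\tr h^T\in H^1(\Sigma)$. We move the derivative onto $\psi$ and use that the trace of $h$ is compact in $L^2(\Sigma)$.
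\item Boundary terms $h*\nabla^Th$. They are $O(k)$-invariant contractions of $h^T$, the tangential one-form $h(\nu,\cdot)$ and their derivatives along $\Sigma$. The number of indices must be even, so every term with a derivative contains the factor $h^T$. We move the derivative onto $h^T$ and argue as before.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{definite}
Let $q>0$. Suppose that $(\xi,h,\zeta)\in\mathcal H$ satisfies
\begin{align}\label{limit}
h^T=-2\kappa\xi\gamma,\qquad\zeta=a\xi+\tfrac c2\tr h^T,\qquad L(f,h)=0\ \text{ for all }f\in H_0^1(D).
\end{align}
If $\mathcal Q(\xi,h,\zeta)\leq0$, then $(\xi,h,\zeta)=0$.
\end{lem}
\begin{proof}
The conditions (\ref{limit}) define a closed $O(n)$-invariant subspace of $\mathcal H$, and its isotypic components are $\mathcal Q$-orthogonal. It thus suffices to show that $\mathcal Q$ is positive definite on each component.

On such a component, $\xi$ is smooth. Let $X$ be a smooth extension of $\xi\nu$ in the same component. By (\ref{limit}), $p:=h+\Lie_X\bg$ is admissible and $\hat\zeta-\frac12V\tr h$ has trace $a\xi$. Corollaries \ref{invariance} and \ref{sign} give $\mathcal Q(\xi,h,\zeta)=Q(p)\geq0$.

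If equality holds, then $h=\Lie_Z\bg$ on $D\setminus\{o\}$, where $Z:=Y-X\in L^2(D)$ is normal to $\Sigma$. Let $\omega_t$ be a radial cut-off function which vanishes near $o$, equals $1$ for $\rho\geq t$ and satisfies $|\nabla\omega_t|\leq2/t$. By (\ref{slice eq}), $h$ is $L^2$-orthogonal to $\Lie_{\omega_tZ}\bg$. Hence,
$$
\int_D\omega_t|h|^2\leq4\|h/\rho\|_{L^2(D)}\|Z\|_{L^2(\{\rho<t\})}.
$$
By Hardy's inequality, the right-hand side tends to zero with $t$. Thus $h=0$, and (\ref{limit}) gives $\xi=\zeta=0$.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{main} (i)]
The hypothesis means that $q>0$. Suppose that there are fill-ins $g_j\to\bg$ in $C^{1,\alpha}$ with $m(g_j)\leq0$, none of which is the pull-back of $\bg$ by a diffeomorphism fixing $\Sigma$. Let $X_j$ and $h_j$ be given by Lemma \ref{slice}, and write $X_j=\xi_j\nu$ on $\Sigma$. Then
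$$
N_j^2:=\|h_j\|^2+\|\xi_j\|^2_{H^1(\Sigma)}
$$
is positive and tends to zero. We define
$$
\zeta_j:=c-\cos(r+\xi_j)+\tfrac c2\tr h_j^T,\qquad\psi_j:=\hat\zeta_j-\tfrac12V\tr h_j,\qquad f_j:=V_{X_j}+\psi_j .
$$
Then $f_j=c$ on $\Sigma$. By the maximum principle, $f_j\to V$ uniformly, so $f_j\geq c/2$ for large $j$. Since $h_j^T=\gamma-\gamma_{\xi_j}$ and $\xi_j\to0$ in $C^2$, we have
$$
\|h_j^T\|_{H^1(\Sigma)}+\|\zeta_j\|_{H^1(\Sigma)}+\|\psi_j\|\leq CN_j .
$$
After passing to a subsequence, $U_j:=N_j^{-1}(\xi_j,h_j,\zeta_j)$ converges weakly in $\mathcal H$ to some $U$, which satisfies the first two conditions in (\ref{limit}).

By (\ref{mass}) and Lemma \ref{expansion} (ii),
$$
0\geq2c\,m(g_j)=\int_Df_j(R_{g_j}-nk)\,dv_{g_j}+N_j^2\big(\mathcal Q(U_j)+o(1)\big).
$$
The integrand is non-negative and $\mathcal Q(U_j)$ is bounded. Consequently,
\begin{align}\label{final}
\limsup_{j\to\infty}\mathcal Q(U_j)\leq0,\qquad\int_D|R_{g_j}-nk|\,dv_{g_j}=O(N_j^2).
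\end{align}
Let $f$ be smooth with compact support in the interior of $D$. Then $\F(g_{X_j},f)=0$ and $\F(g_j,f)=O(N_j^2)$, so Lemma \ref{bounds} gives $L(f,h_j)=o(N_j)$. Hence, $U$ also satisfies the third condition in (\ref{limit}).

By Lemma \ref{compact}, $\mathcal Q$ is weakly lower semi-continuous. Thus $\mathcal Q(U)\leq0$, and Lemma \ref{definite} implies that $U=0$. It follows that $\mathcal K(U_j)\to0$ and that $\xi_j/N_j$ and $h_j/N_j$ tend to zero in $L^2$. By (\ref{final}) and Lemma \ref{compact}, their gradients tend to zero in $L^2$ as well. This contradicts the definition of $N_j$.

Conversely, every pull-back of $\bg$ by a diffeomorphism fixing $\Sigma$ has zero mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
The hypothesis means that $q\leq0$. We apply Proposition \ref{dent} with $\chi$ from Lemma \ref{profile} and $\delta=\epsilon^{(1+\alpha)/2}$. As $\epsilon\to0$, the metrics converge to $\bg$ in $C^{1,\alpha}$. Their mass is eventually negative because $T_\chi>0$ and $\epsilon=o(\delta)$.

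Now suppose that $q<0$, and let $p$ be given by Corollary \ref{sign} (i). The scalar curvature of $\bg+tp$ is $nk+O(t^2)$. Solving (\ref{conformal}) for this metric, we obtain metrics $g_t=\bg+tp+O(t^2)$, in every $C^l$-norm, with $R_{g_t}=nk$ and $g_t^T=\gamma$. By (\ref{mass}) with $f=V$,
$$
2c\,m(g_t)=t^2Q(p)+o(t^2),
$$
which is negative for small $t\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global} and Corollary \ref{radius}]
We apply Proposition \ref{dent} with $\chi$ from Lemma \ref{profile} and $\delta=1$. For small $\epsilon$, we have $H_g>0$ because $\max\Delta\chi<k\kappa$, and $m(g)<0$ because $qE_\chi<T_\chi/2$. The corollary follows since $D$ is spin.
\end{proof}

\end{document}
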